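\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[width=16cm,height=24cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Multipliers of Dirichlet series: all exponents, weights, and the continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the multipliers between the Hardy spaces of Dirichlet series $\mathcal H_p$ and $\mathcal H_q$ for all $0<p,q\le\infty$, and show that the essential norm of a multiplication operator always equals its norm. This includes the case $p=\infty$, left open by Bayart. Both results are proved for weighted spaces, and we determine exactly when the multipliers form the expected Hardy space for every weight. The counterexamples come from a theorem on the continuous spectrum: for each $0<q_0<\infty$ there is a function in the bidisk algebra that is cyclic in $H_p$ precisely for $p<q_0$, and another that is cyclic precisely for $p\le q_0$.
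\end{abstract}

\section{Introduction}

For $0<p<\infty$, the Hardy space $\mathcal H_p$ is obtained by completing the finite sums $P(s)=\sum a_nn^{-s}$ with respect to
\[
\|P\|_{\mathcal H_p}=\lim_{R\to\infty}\Big(\frac1{2R}\int_{-R}^R|P(it)|^p\,dt\Big)^{1/p}.
\]
The scale ends with $\mathcal H_\infty$, the algebra of Dirichlet series that converge to a bounded function on $\re s>0$. We write $\mathfrak M(p,q)$ for the set of Dirichlet series $D$ with $D\mathcal H_p\subseteq\mathcal H_q$, and $M_D$ for the operator $E\mapsto DE$.

Hedenmalm, Lindqvist and Seip \cite{HLS} proved that $\mathfrak M(2,2)=\mathcal H_\infty$, and Bayart \cite{Ba02} did the same for $\mathfrak M(p,p)$ with $p\ge1$. Fern\'andez Vidal, Galicer and Sevilla-Peris \cite{FGS} treated all $1\le p,q\le\infty$. Their main theorem says that $\mathfrak M(p,q)$ is trivial for $p<q$ and is isometrically $\mathcal H_r$, where $1/r=1/q-1/p$, for $q\le p$. They also estimated the essential norm of $M_D$. Bayart \cite{Ba23} then found its exact value in all the cases they had left, except for $q<p=\infty$, where a gap of a factor $2$ remained. Vector-valued multipliers are studied in \cite{ACFS}.

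We first remove every restriction on the exponents (Theorems~\ref{mult} and~\ref{essential}). For $0<p<q\le\infty$ there are no non-zero multipliers, and for $0<q\le p\le\infty$,
\[
\mathfrak M(p,q)=\mathcal H_r,\qquad \|M_D\|_{\ess}=\|M_D\|=\|D\|_{\mathcal H_r}.
\]
The proofs take place on the polytorus and allow any weight $W$ with $W,\log W\in L_1$. The space of multipliers is then $H_q(W)\cap L_r(W)$, and one expects this to be $H_r(W)$. We show that the expectation is correct for all weights if and only if there is a single variable, or $p=q$, or $p=\infty$ (Theorem~\ref{weights}). In all other cases it fails for a continuous weight that involves only the primes $2$ and $3$.

This failure rests on a result about the spectrum, whose proof occupies most of the paper. By \cite{FGS}, neither the spectrum nor the approximate spectrum of $M_D$ on $\mathcal H_p$ depends on $p\in[1,\infty)$. For the continuous spectrum, only necessary conditions are given there, and these do not involve $p$ either. We prove that the continuous spectrum does depend on $p$, and can change at any exponent (Theorem~\ref{cyclic}). Given $J=(0,q_0)$ or $J=(0,q_0]$, there is a uniform limit $D$ of polynomials in $2^{-s}$ and $3^{-s}$ such that
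\[
D\mathcal H_p\text{ is dense in }\mathcal H_p\quad\Longleftrightarrow\quad p\in J.
\]
For example, a function in the bidisk algebra can be cyclic in $H_1(\D^2)$ and not in $H_2(\D^2)$. In one variable cyclicity does not depend on the exponent, a property called norm independence in \cite{Sa}. In two variables Rudin found a bounded outer function that is not cyclic \cite[Theorem~4.4.8]{Ru}, but we know of no earlier bounded function whose cyclicity depends on the exponent. We do not characterize the cyclic vectors. That is the dilation completeness problem of Wintner and Beurling, surveyed in \cite{Ni}.

\section{Preliminaries on Hardy spaces}

\subsection{On the polytorus}

Let $N\in\mathbb N\cup\{\infty\}$. Integrals over $\T^N$ and the quantities $\|\cdot\|_p$ refer to normalized Haar measure $m$. A \emph{polynomial} is always analytic, unless we call it trigonometric. For $0<p<\infty$ let $H_p=H_p(\T^N)$ be the closure of the polynomials in $L_p$, and let $H_\infty=H_2\cap L_\infty$. By Fej\'er summation, every $G\in L_\infty$ is an a.e.\ limit of trigonometric polynomials bounded by $\|G\|_\infty$, and these can be taken analytic if $G\in H_\infty$.

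The following facts belong to the theory developed in \cite{CG,BBSS,GNZ}. We include a short proof that covers exponents below $1$.

\begin{lemma}\label{basic}
Let $0<q<r\le\infty$. The Taylor coefficients extend continuously from the polynomials to $H_q$ and determine its elements. Every non-zero $F\in H_q$ satisfies $\log|F|\in L_1$. Moreover, $H_q\cap L_r=H_r$.
\end{lemma}

\begin{proof}
For a polynomial $P$ and $k\ge2$, let $R_kP$ be obtained by multiplying the variables of index at most $k$ by $1-1/k$ and setting the others equal to $0$. By subharmonicity,
\begin{equation}\label{poisson}
|R_kP|^t\le|P|^t*\kappa_k\qquad(0<t\le q),
\end{equation}
where $\kappa_k$ is a finite product of Poisson kernels, and so is bounded above and away from zero. Hence $R_k$ extends continuously from $H_q$ into the uniform closure of the polynomials, and \eqref{poisson} holds on $H_q$. In particular the $R_k$ are contractions of $H_q$, so $R_kF\to F$ for each $F\in H_q$. This gives the first assertion.

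If $F\ne0$, then some $R_kF$ is non-zero at some point. Taking $t$-th roots in \eqref{poisson} at that point and letting $t\to0$ gives $\log|F|\in L_1$.

If $F\in H_q\cap L_r$, then $\|R_kF\|_r\le\|F\|_r$ by \eqref{poisson}, and a subsequence of $(R_kF)$ tends to $F$ a.e. For $r<\infty$ these two facts force convergence in $L_r$, so $F\in H_r$. The case $r=\infty$ follows from this one.
\end{proof}

\subsection{Bohr transform}

Let $\mathfrak p=(\mathfrak p_j)$ be the sequence of primes, and let $\mathcal H_p^{(N)}$ be the subspace of $\mathcal H_p$ that uses only the first $N$ of them. The substitution $z_j=\mathfrak p_j^{-s}$ identifies $\mathcal H_p^{(N)}$ isometrically with $H_p(\T^N)$; see \cite{DGMS} and, for $p<1$, \cite{BBSS}. Suppose that $F\in H_q$ and $G\in H_p$ correspond to $D$ and $E$. Polynomial approximation shows that $FG\in H_t$ for small $t>0$, with the same coefficients as $DE$. By Lemma~\ref{basic}, $DE\in\mathcal H_q$ if and only if $FG\in H_q$. We may therefore study multipliers on the polytorus.

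\subsection{With weights}

A \emph{weight} is a function $W\ge0$ on $\T^N$ with $W,\log W\in L_1$. For $p<\infty$ let $H_p(W)$ be the closure of the polynomials in $L_p(W)=L_p(W\,dm)$, and put $H_\infty(W)=H_\infty$. For continuous $W$, this amounts to inserting the factor $W(\mathfrak p^{-it})$ in the integral that defines the norm of $\mathcal H_p$.

In one variable, the polynomial multiples of an outer function in $H_p$ are dense in $H_p$ for $0<p<\infty$ (see \cite[Theorem~7.4]{Du} and, for $p<1$, \cite{Ga}). Applying this to the outer function of modulus $W^{1/p}$ gives
\begin{equation}\label{onevar}
H_p(W)=\mathcal N^+\cap L_p(W)\qquad(N=1),
\end{equation}
where $\mathcal N^+$ is the Smirnov class. By Smirnov's theorem, \eqref{onevar} also holds for $p=\infty$.

\section{The space of multipliers}

Let $\mathcal M_W(p,q)$ be the space of measurable $F$ with $FH_p(W)\subseteq H_q(W)$. For such $F$ the operator $M_F$ is bounded, by the closed graph theorem. Whenever $q\le p$, we define $r\in(0,\infty]$ by $1/r=1/q-1/p$.

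\begin{theorem}\label{mult}
Let $W$ be a weight on $\T^N$ and $0<p,q\le\infty$.
\begin{enumerate}
\item If $p<q$, then $\mathcal M_W(p,q)=\{0\}$.
\item If $q\le p$, then $\mathcal M_W(p,q)=H_q(W)\cap L_r(W)$ and $\|M_F\|=\|F\|_{L_r(W)}$.
\end{enumerate}
In particular, $\mathfrak M(p,q)=\{0\}$ for $p<q$, and $\mathfrak M(p,q)=\mathcal H_r$ isometrically for $q\le p$. The same is true for the spaces $\mathcal H_p^{(N)}$.
\end{theorem}

\begin{proof}
A multiplier $F=F\cdot1$ lies in $H_q(W)$. As in \cite{FGS}, we use that a trigonometric polynomial $G$ becomes analytic after multiplication by a monomial, which does not change its modulus. Thus
\[
\|FG\|_{L_q(W)}\le\|M_F\|\,\|G\|_{L_p(W)}.
\]
By bounded a.e.\ approximation and Fatou's lemma, this holds for all $G\in L_\infty$.

If $p=\infty$, take $G=1$. If $q<p<\infty$, take $G=\min(|F|,k)^{r/p}$ and let $k\to\infty$. In both cases we get $\|F\|_{L_r(W)}\le\|M_F\|$. If $p\le q$ and $p<\infty$, let $G$ be the indicator of a set $E\subseteq\{|F|>c\}$, where $c>0$. With $\mu=W\,dm$ we get $c\,\mu(E)^{1/q}\le\|M_F\|\mu(E)^{1/p}$ whenever $\mu(E)>0$. For $p=q$ this gives $\|F\|_\infty\le\|M_F\|$. For $p<q$ it gives $F=0$, because $\mu$ has no atoms.

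Conversely, let $q\le p$ and $F\in H_q(W)\cap L_r(W)$. By H\"older's inequality, $M_F$ maps $H_p(W)$ into $L_q(W)$ with norm at most $\|F\|_{L_r(W)}$. It maps polynomials into $H_q(W)$. Hence it maps all of $H_p(W)$ there: by density if $p<\infty$, by dominated convergence if $q<p=\infty$, and because $H_\infty$ is an algebra if $p=q=\infty$. The final assertions follow from Lemma~\ref{basic} on taking $W=1$.
\end{proof}

We now determine when the intersection in Theorem~\ref{mult} is itself a Hardy space. Call $f\in H_\infty$ \emph{cyclic} in $H_p$ if its polynomial multiples are dense in $H_p$ or, equivalently, if they approximate $1$. The negative half of the next result uses Theorem~\ref{cyclic}, which is proved independently of it in Section~\ref{spectrum}.

\begin{theorem}\label{weights}
Let $0<q\le p\le\infty$. The identity $\mathcal M_W(p,q)=H_r(W)$ holds for every weight $W$ on $\T^N$ if and only if $N=1$, or $p=q$, or $p=\infty$. Otherwise it fails for a continuous weight depending on two variables.
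\end{theorem}

\begin{proof}
If $p=\infty$, then $r=q$ and Theorem~\ref{mult} applies directly. If $N=1$, we combine it with \eqref{onevar}.

Let $p=q<\infty$. Dominated convergence gives $H_\infty\subseteq H_p(W)\cap L_\infty$. Given $F$ in the latter space, choose polynomials $P_k$ with $\sum_k\|P_k-F\|_{L_p(W)}^p<\infty$, and fix an index $j$. For almost every value of the other variables, $W$ is a weight in $z_j$, and $F$ is a bounded element of the corresponding space \eqref{onevar}. So $\widehat F(\alpha)=0$ whenever $\alpha_j<0$. As $j$ was arbitrary, $F\in H_\infty$.

Finally, let $N\ge2$ and $q<p<\infty$, so that $q<r<\infty$. Theorem~\ref{cyclic} provides $f$ in the bidisk algebra that is cyclic in $H_q$ and not in $H_r$. By Lemma~\ref{basic}, $W=|f|^r$ is a weight, and clearly $1/f\in L_r(W)$. For every polynomial $P$,
\[
\|P-1/f\|_{L_q(W)}^q\le\|f\|_\infty^{r-q}\|Pf-1\|_q^q,\qquad
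\|P-1/f\|_{L_r(W)}=\|Pf-1\|_r .
\]
Thus $1/f$ belongs to $H_q(W)\cap L_r(W)$ and not to $H_r(W)$.
\end{proof}

\section{Multiplication operator}

The essential norm $\|\cdot\|_{\ess}$ of an operator is its distance to the compact operators, that is, to those that send the unit ball to a relatively compact set. As in \cite{FGS,Ba23}, we test on functions multiplied by high powers of one variable. An averaging argument replaces the weak convergence used there, and works for all exponents.

\begin{theorem}\label{essential}
Let $0<q\le p\le\infty$ and $F\in\mathcal M_W(p,q)$. Then $\|M_F\|_{\ess}=\|M_F\|$. In particular, for $D\in\mathcal H_r$ the operator $M_D:\mathcal H_p\to\mathcal H_q$ has essential norm $\|D\|_{\mathcal H_r}$. The same is true for the spaces $\mathcal H_p^{(N)}$.
\end{theorem}

\begin{proof}
For $0<t<\infty$ and $U,V\in L_t$ we have
\begin{equation}\label{average}
\lim_{n\to\infty}\int_{\T^N}|z_1^nU-V|^t\,dm=\int_{\T^N}\int_\T|\zeta U-V|^t\,dm(\zeta)\,dm\ge\int_{\T^N}|U|^t\,dm.
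\end{equation}
Indeed, testing on characters shows that $(z,z_1^n)$ equidistributes in $\T^N\times\T$. This gives the equality for continuous $U,V$, and the general case follows by approximation. The inequality holds because $|\zeta U-V|=|U-\bar\zeta V|$ and $\lambda\mapsto|U-\lambda V|^t$ is subharmonic.

Let $K:H_p(W)\to H_q(W)$ be compact, and let $G$ be in the unit ball of $H_p(W)$. Along a subsequence, $K(z_1^nG)$ converges to some $H$. Therefore
\[
\|M_F-K\|\ge\liminf_n\|z_1^nFG-H\|_{L_q(W)}\ge\|FG\|_{L_q(W)}.
\]
For $q<\infty$ the last step is \eqref{average} with $t=q$, $U=FGW^{1/q}$ and $V=HW^{1/q}$. For $q=\infty$, take $U=FG$, $V=H$ and let $t\to\infty$. The supremum over $G$ gives $\|M_F-K\|\ge\|M_F\|$.
\end{proof}

\section{Spectrum of multiplication operators}\label{spectrum}

Suppose that $M_D-\lambda I$ is injective on $\mathcal H_p$ and not onto. Then $\lambda$ lies in the \emph{continuous spectrum} if the range is dense, and in the \emph{residual spectrum} otherwise. We write $A$ for the bidisk algebra, the uniform closure of the polynomials on $\overline{\D}^2$.

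\begin{theorem}\label{cyclic}
Let $0<q_0<\infty$, and let $J$ be $(0,q_0)$ or $(0,q_0]$. There is $f\in A$ such that, for all $0<p<\infty$ and $2\le N\le\infty$, the function $f$ is cyclic in $H_p(\T^N)$ if and only if $p\in J$.

Consequently, for $D(s)=f(2^{-s},3^{-s})$, the point $0$ lies in the continuous spectrum of $M_D:\mathcal H_p\to\mathcal H_p$ if $p\in J$, and in its residual spectrum if $p\notin J$.
\end{theorem}

The proof compares Szeg\H o's extremal problem for two exponents. We first find a small discrepancy between them (Proposition~\ref{gap}), then amplify it (Proposition~\ref{amplify}), and finally use it at infinitely many scales to build $f$.

Let $\mathcal C$ be the space of real continuous functions on $\T^2$. Let $\mathcal I$ be the set of maps $B(z)=(B_1(z_1),B_2(z_2))$, where $B_1,B_2$ are finite Blaschke products vanishing at $0$. These maps preserve $m$ and form a semigroup. For $\psi\in\mathcal C$ and $0<t<\infty$, put
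\[
S_t(\psi)=\inf\{\log\|ge^\psi\|_t: g\in A,\ g(0)=1\},\qquad
T_t(\psi)=\inf_{B\in\mathcal I}S_t(\psi\circ B).
\]
It is enough to use polynomials $g$. We shall bound $S_t$ from above and $T_t$ from below.

\begin{remark}\label{rules}
The following rules are used throughout.
\begin{enumerate}[(a)]
\item By Jensen's inequality, $\int\psi\le T_t(\psi)\le S_t(\psi)\le\log\|e^\psi\|_t$.
\item Both functionals are non-decreasing in $t$ and in $\psi$, and are $1$-Lipschitz for the uniform norm.
\item Adding $u=\re v$ to $\psi$, with $v\in A$, adds $\int u$ to both functionals: replace $g$ by $ge^{v-v(0)}$. By uniform approximation, the same holds for any $u\in\mathcal C$ that depends on one variable only.
\item $T_t(\psi)\le T_t(\psi\circ B)$ for $B\in\mathcal I$, with equality for rotations. Squaring $g$ gives $T_{t/2}(2\psi)\le2T_t(\psi)$.
\end{enumerate}
\end{remark}

We begin with an elementary convergence criterion.

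\begin{lemma}\label{converge}
Let $0<t<\infty$ and $F_n\in L_t(\T^2)$. If $\limsup_n\|F_n\|_t\le1$, and if $\|F_n\|_{t/2}\ge1$ and $\|1+F_n\|_t\ge2$ for all $n$, then $F_n\to1$ in $L_t$.
\end{lemma}

\begin{proof}
We have $\int(|F_n|^{t/2}-1)^2\le\int|F_n|^t-1\to0$. So $|F_n|\to1$ in measure, and the functions $|F_n|^t$ are uniformly integrable. It follows that $\int(1+|F_n|)^t\to2^t$, and hence the non-negative functions $(1+|F_n|)^t-|1+F_n|^t$ tend to $0$ in $L_1$. Thus $|1-F_n|^2=2+2|F_n|^2-|1+F_n|^2\to0$ in measure. Uniform integrability finishes the proof.
\end{proof}

The difference between one and two variables enters through the functions
\[
G_n(z)=\frac1{2\sqrt n}\sum_{j=1}^nz_1^{2^j}\,\bar z_2^{\,2^{n-j}} .
\]
Their frequencies lie on a hyperbola, an arrangement that recalls Carleson's counterexample on the bidisk \cite{Ca}.

\begin{lemma}\label{hyperbola}
\begin{enumerate}
\item For every $0<t<\infty$ we have $\liminf_nT_t(-\re G_n)>0$.
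\item There is an absolute constant $C$ with the following property. For each $n$ there are $\nu>0$ and a polynomial $h$ with $h(0)=1$ and $|h|^\nu\le\exp(\re G_n+C/\sqrt n)$ on $\T^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose not. Along a subsequence there are $B^{(n)}\in\mathcal I$ and $g_n\in A$ with $g_n(0)=1$ such that, writing $V_n=G_n\circ B^{(n)}$, we have $\limsup\|g_ne^{-V_n}\|_t\le1$. For fixed $z_2\in\T$, the function $g_ne^{-V_n}$ is holomorphic in $z_1$ and equals $g_n(0,z_2)$ at $z_1=0$. Subharmonicity, first in $z_1$ and then in $z_2$, gives the two lower bounds in Lemma~\ref{converge}. So $g_ne^{-V_n}\to1$ in measure.

The function $g_ne^{-\overline{V_n}}$ has the same modulus, and $\overline{V_n}$ is holomorphic in $z_2$ and vanishes at $z_2=0$. Exchanging the variables, we get $g_ne^{-\overline{V_n}}\to1$ in measure. Hence $e^{2i\im V_n}\to1$ in measure.

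Now $2\im V_n$ has the same distribution as $Y_n=2\im G_n$. We have $\int Y_n^2=1/2$. Since $2^i+2^j$ determines $i,j$ up to order, $\int Y_n^4\le16\int|G_n|^4\le2$. Therefore
\[
\int(1-\cos Y_n)\ge\int\Big(\frac{Y_n^2}2-\frac{Y_n^4}{24}\Big)\ge\frac16,
\]
which is a contradiction.

2. Let $U=2\sqrt n\re G_n$, regarded as a function on $\overline{\D}^2$. For $z\in\D^2$ off the coordinate axes, write $z_i=e^{-w_i}$ and $x_i=\re w_i>0$, and put $\tau=(2^nx_1x_2)^{1/4}$. We claim that $\phi=U+C_0e^{-\tau}$ is plurisubharmonic for some absolute constant $C_0$.

We compute Levi forms in the coordinates $w$ at a vector $\xi\in\mathbb C^2$. Let $Q=|\xi_1|^2/x_1^2+|\xi_2|^2/x_2^2$. The Hessian of $\tau$ with respect to $x$ is
\[
\frac\tau{16}\Big|\frac{\xi_1}{x_1}+\frac{\xi_2}{x_2}\Big|^2-\frac\tau4Q\le-\frac\tau8Q,
\]
so the Levi form of $e^{-\tau}$ is at least $\tau e^{-\tau}Q/32$. Put $Z_j=\max(2^jx_1,2^{n-j}x_2)$, and note that $Z_j\ge\tau^2$. The Levi form of $U$ has modulus at most
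\[
2^n|\xi_1\xi_2|\sum_{j=1}^ne^{-Z_j}\le\frac12\tau^4Q\sum_{j=1}^ne^{-Z_j}\le\frac12\tau e^{-\tau}Q\sum_{j=1}^n\kappa(Z_j),
\qquad \kappa(y)=y^{3/2}e^{\sqrt y-y}.
\]
The last sum is at most $2C_1$, where $C_1=\sup_{y>0}\sum_{j\in\mathbb Z}\kappa(2^jy)<\infty$. So $C_0=32C_1$ proves the claim. The function $\phi$ extends continuously by $0$ to the axes, and is therefore plurisubharmonic on all of $\D^2$.

We pass from $\phi$ to a polynomial by Bremermann's use of Hartogs sets \cite{Br}. Put $\psi=U+C_0+1$, and choose $0<\varrho<1$ with $\phi(\varrho z)\le\psi(z)$ on $\T^2$. The function $\phi(\varrho z)+\log|\zeta|$ is plurisubharmonic on $\Omega=\varrho^{-1}\D^2\times\mathbb C$. It equals $1$ at $(0,e)$ and is at most $0$ on the compact set
\[
X=\{(z,\zeta):z\in\T^2,\ |\zeta|\le e^{-\psi(z)}\}.
\]
In a pseudoconvex domain, the plurisubharmonic and holomorphic hulls of a compact set coincide \cite[Theorem~4.3.4]{Ho}. Also, holomorphic functions on $\Omega$ are locally uniform limits of polynomials. After taking a power, we obtain a polynomial $P=\sum_kh_k(z)\zeta^k$ with $|P|\le1$ on $X$ and $|P(0,e)|>2$.

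Cauchy's estimates give $|h_k|\le e^{k\psi}$ on $\T^2$, and in particular $|h_0(0)|\le1$. Since $\sum_{k\ge0}e^{-k}<2$, some $k\ge1$ has $|h_k(0)|>e^{-2k}$. Then $h=h_k/h_k(0)$ satisfies $|h|^{1/k}\le e^{U+C_0+3}$, and we take $\nu=1/(2k\sqrt n)$.
\end{proof}

\begin{proposition}\label{gap}
Let $0<p<q<\infty$ and $\alpha>0$. There is $\psi\in\mathcal C$ with $S_p(\psi)=0$ and $T_q(\alpha\psi)>0$.
\end{proposition}

\begin{proof}
We first show that there are no $t>0$ and $\beta\in(0,\infty)\setminus\{1\}$ such that
\begin{equation}\label{homogeneous}
T_t(\beta\psi)\le\beta T_t(\psi)\quad\text{for all }\psi\in\mathcal C.
\end{equation}
Iterating \eqref{homogeneous} would give $T_t(\psi)\le\beta^jT_t(\beta^{-j}\psi)$ for all $j$. Take $\psi=-\re G_n$. If $\beta>1$, then
\[
T_t(\psi)\le\lim_j\beta^j\log\|e^{\beta^{-j}\psi}\|_t=\int\psi=0.
\]
If $\beta<1$, take $h,\nu$ from Lemma~\ref{hyperbola} and test with $h^l$, where $l=\lfloor\nu\beta^{-j}\rfloor$. This gives
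\[
T_t(\beta^{-j}\psi)\le\beta^{-j}C/\sqrt n+\|\psi\|_\infty/\nu,
\]
and hence $T_t(\psi)\le C/\sqrt n$. For large $n$, both conclusions contradict the first part of Lemma~\ref{hyperbola}.

Suppose now that the proposition fails. Adding constants to $\psi$, we get
\begin{equation}\label{barrier}
T_q(\alpha\psi)\le\alpha S_p(\psi)\quad\text{for all }\psi\in\mathcal C.
\end{equation}
Apply this to $\psi\circ B$ and take the infimum over $B\in\mathcal I$. We obtain $T_p(\alpha\psi)\le T_q(\alpha\psi)\le\alpha T_p(\psi)$, so necessarily $\alpha=1$.

For $\alpha=1$ we use a H\"older iteration, similar to the one by which Berndtsson and P\u aun change the exponent in extension theorems \cite{BP}. Let $0<t<p$ and $1/u=1/t-(1/p-1/q)$. We claim that $T_u\le T_t$. As before, it suffices to prove that $S_t(\psi)<0$ implies $T_u(\psi)\le0$.

Choose $g\in A$ with $g(0)=1$ and a strictly positive $H\in\mathcal C$ with $|g|e^\psi\le H$ and $\|H\|_t<1$. Put $\psi'=\psi-(1-t/p)\log H$. Then $|g|e^{\psi'}\le H^{t/p}$, so $S_p(\psi')<0$. By \eqref{barrier}, there are $B\in\mathcal I$ and $g_1\in A$ with $g_1(0)=1$ and $\|g_1e^{\psi'\circ B}\|_q<1$. H\"older's inequality gives
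\[
\|g_1e^{\psi\circ B}\|_u\le\|g_1e^{\psi'\circ B}\|_q\,\|H\circ B\|_t^{1-t/p}<1,
\]
which proves the claim.

Starting from $t=p/2$, finitely many applications of the claim lead to an exponent that is at least $p$. So $T_p\le T_{p/2}$, and $T_p(2\psi)\le T_{p/2}(2\psi)\le2T_p(\psi)$ for all $\psi$. This is \eqref{homogeneous} with $\beta=2$, a contradiction.
\end{proof}

To iterate this gain without adding variables, we let rapid oscillation play the role of a new independent variable. This is a familiar device in martingale transference (see \cite{Bo}). For a function $\Psi$ on $\T^2\times\T^2$, write
\[
\Psi_{k,n}(x)=\Psi\big(x,\Phi_{k,n}(x)\big),\qquad\Phi_{k,n}(x)=(x_1x_2)^k\,(x_1^n,x_2^n).
\]
If $\Psi$ is real and continuous, we define $S_t\Psi,\,T_t\Psi\in\mathcal C$ by applying $S_t$ and $T_t$ to $\Psi(x,\cdot)$ for each $x$.

\begin{lemma}\label{scales}
Let $\Psi$ be real and continuous on $\T^2\times\T^2$, and let $0<t<\infty$.
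\begin{enumerate}
\item $\limsup_k\limsup_nS_t(\Psi_{k,n})\le S_t(S_t\Psi)$.
\item $\liminf_nT_t(\Psi_{k,n})\ge T_t(T_t\Psi)$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix $\eta>0$ and a polynomial $g_0$ with $g_0(0)=1$ and $\log\|g_0e^{S_t\Psi}\|_t<S_t(S_t\Psi)+\eta$. By compactness, there are a finite Borel partition $(E_i)_{i\ge1}$ of $\T^2$ and polynomials $g_i$ with $g_i(0)=1$ such that $\log\|g_ie^{\Psi(x,\cdot)}\|_t<(S_t\Psi)(x)+\eta$ for $x\in E_i$. With $e_i=\mathbf 1_{E_i}$, the function
\[
\Gamma(x,y)=g_0(x)\Big(1+\sum_{i\ge1}e_i(x)(g_i(y)-1)\Big)
\]
satisfies $\log\|\Gamma e^\Psi\|_{L_t(\T^4)}<S_t(S_t\Psi)+2\eta$. This remains true when the $e_i$ are replaced by trigonometric polynomials close enough to them in $L_t$.

Each $g_i\circ\Phi_{k,n}-1$ is divisible by $(x_1x_2)^k$. So, once $k$ exceeds the degrees of the $e_i$, the function $\Gamma_{k,n}$ is a polynomial with value $1$ at the origin. As $n\to\infty$, the pair $(x,\Phi_{k,n}(x))$ equidistributes in $\T^4$, as one checks on characters. Hence $\|\Gamma_{k,n}e^{\Psi_{k,n}}\|_t\to\|\Gamma e^\Psi\|_{L_t(\T^4)}$.

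2. Replacing $\Psi(x,y)$ by $\Psi(x,(x_1x_2)^ky)$ does not change $T_t\Psi$, so we may assume $k=0$. By uniform approximation, we may also assume that $\Psi$ is $L$-Lipschitz in each of its four variables. Fix $0<r_0<r_1<1$. We shall prove that
\begin{equation}\label{loss}
T_t(\Psi_{0,n})\ge T_t(T_t\Psi)-\eta,\qquad\eta=2L\sqrt{2-2r_0}+\frac{4Lr_1^n}{1-r_1^n}.
\end{equation}
The assertion then follows by letting $n\to\infty$ and afterwards $r_0\to1$.

Let $B\in\mathcal I$ and $g\in A$ with $g(0)=1$. Choose $\varrho\in(r_0,r_1)$ that is not the modulus of a critical value of $B_1$ or $B_2$. The component of $\{|B_j|<\varrho\}$ containing $0$ is smoothly bounded and relatively compact in $\D$. By the maximum principle it is simply connected. Let $\sigma_j$ be a Riemann map from $\D$ onto it with $\sigma_j(0)=0$, extended continuously to $\overline{\D}$. Put $\sigma=(\sigma_1,\sigma_2)$. Then $\widetilde B=\varrho^{-1}B\circ\sigma$ belongs to $\mathcal I$.

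Fix $\xi\in\T^2$, and put $a=\sigma(\xi)$ and $b=\widetilde B(\xi)$. Let $\omega_a$ be the automorphism of $\D^2$ with coordinates $(x_j+a_j)/(1+\bar a_jx_j)$, and write $B\circ\omega_a=(\beta_1,\beta_2)$. Since $\beta_j(0)=\varrho b_j$, we have $\int|\beta_j-b_j|^2=2-2\varrho$. Put
\[
c_j=(\varrho b_j)^n,\qquad E_j=\frac{\beta_j^n-c_j}{1-\bar c_j\beta_j^n}.
\]
Then $E=(E_1,E_2)\in\mathcal I$ and $|E_j-\beta_j^n|\le2r_1^n/(1-r_1^n)$. So for $x\in\T^2$,
\[
\Psi_{0,n}(B(\omega_a(x)))\ge\Psi(b,E(x))-L\sum_{j=1}^2|\beta_j(x_j)-b_j|-\frac{4Lr_1^n}{1-r_1^n}.
\]
Each term of the sum depends on one variable. By Remark~\ref{rules},
\[
S_t(\Psi_{0,n}\circ B\circ\omega_a)\ge(T_t\Psi)(b)-\eta.
\]
Therefore the function $H=|g|^t\exp(t\Psi_{0,n}\circ B)$ satisfies
\[
\int H\circ\omega_a\,dm\ge|g(\sigma(\xi))|^t\exp\big(t(T_t\Psi)(\widetilde B(\xi))-t\eta\big).
\]
The left side is the Poisson integral of $H$ at $\sigma(\xi)$. It is harmonic in each of $\xi_1,\xi_2$, so its mean over $\xi\in\T^2$ is $\int H$. The mean of the right side is at least $\exp(tT_t(T_t\Psi)-t\eta)$, because $g\circ\sigma\in A$, $g(\sigma(0))=1$ and $\widetilde B\in\mathcal I$. This proves \eqref{loss}.
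\end{proof}

If $0\le\psi\le M$, then $S_p(\psi)$ and $T_q(\psi)$ both lie in $[0,M]$. We now show that they can lie near opposite ends of this interval, however close $p$ and $q$ are.

\begin{proposition}\label{amplify}
Let $0<p<q<\infty$ and $0<\eps<1$. For every sufficiently large $M$ there is $\psi\in\mathcal C$ with
\[
0\le\psi\le M,\qquad S_p(\psi)\le\eps M,\qquad T_q(\psi)\ge(1-\eps)M.
\]
\end{proposition}

\begin{proof}
Given $M$, let $\mathcal K$ be the set of $(a,b)\in\mathbb R^2$ with the following property: for every $\eta>0$, some $\psi\in\mathcal C$ satisfies $0\le\psi\le M$, $S_p(\psi)<a+\eta$ and $T_q(\psi)>b-\eta$. Decreasing $b$ keeps a point in $\mathcal K$. Constant functions show that $(a,b)\in\mathcal K$ whenever $0\le a\le M$ and $b\le a$. We claim that, for $\psi_1,\psi_2\in\mathcal C$,
\begin{equation}\label{closure}
(\psi_1(x),\psi_2(x))\in\mathcal K\ \text{ for all }x\in\T^2\quad\Longrightarrow\quad(S_p(\psi_1),T_q(\psi_2))\in\mathcal K.
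\end{equation}

Fix $\eta>0$, and divide $\T^2$ into finitely many closed squares $Q_i$ with disjoint interiors. If the squares are small enough, there are $u_i\in\mathcal C$ with $0\le u_i\le M$ such that $S_p(u_i)<\psi_1+\eta$ and $T_q(u_i)>\psi_2-\eta$ on $Q_i$. For $\delta>0$ put
\[
\Psi^\delta(x,y)=\max_i\big(1-\dist(x,Q_i)/\delta\big)^+u_i(y).
\]
Then $0\le\Psi^\delta\le M$, and $T_q\Psi^\delta>\psi_2-\eta$ everywhere. If $x$ is interior to $Q_i$, then $\Psi^\delta(x,\cdot)=u_i$ for small $\delta$. Dominated convergence, applied with each fixed test function $g$, gives $\limsup_{\delta\to0}S_p(S_p\Psi^\delta)\le S_p(\psi_1)+\eta$. Lemma~\ref{scales} now yields \eqref{closure}.

Next, let $\varphi(u)=1-2e^{-cu}$ on $[0,1]$, with $c$ so large that $\varphi(\eps/2)>1-\eps$. Choose $d>0$ such that $\varphi(u)\le u$ on $[0,d]\cup[1-d,1]$. For $0\le\lambda\le1$ put $\varphi_\lambda(u)=(1-\lambda)u+\lambda\varphi(u)$. All the slopes $\varphi_\lambda'(u)$ lie in a compact interval $I\subset(0,\infty)$. By Proposition~\ref{gap}, Remark~\ref{rules}(b) and compactness, there are $\gamma,R>0$ such that each $\alpha\in I$ admits $\psi_\alpha\in\mathcal C$ with
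\[
\|\psi_\alpha\|_\infty\le R,\qquad S_p(\psi_\alpha)=0,\qquad T_q(\alpha\psi_\alpha)\ge2\gamma.
\]

Let $M\ge\max(R/d,\ R^2\|\varphi''\|_\infty/\gamma)$. We show that, for each $\lambda$, the set $\mathcal K$ contains the curve $\{(Mu,M\varphi_\lambda(u)):0\le u\le1\}$. This is true for $\lambda=0$. Suppose it is true for some $\lambda$. Take $u\in[d,1-d]$ and $\alpha=\varphi_\lambda'(u)$. We may apply \eqref{closure} to the pair of functions $Mu+\psi_\alpha$ and $M\varphi_\lambda(u+\psi_\alpha/M)$. By Taylor's formula,
\[
M\varphi_\lambda(u+\psi_\alpha/M)\ge M\varphi_\lambda(u)+\alpha\psi_\alpha-\gamma,
\]
so $(Mu,M\varphi_\lambda(u)+\gamma)\in\mathcal K$. For $u\notin[d,1-d]$, all the curves lie on or below the diagonal, and hence in $\mathcal K$. Since $|\varphi(u)-u|\le2$, the statement passes from $\lambda$ to every $\lambda'\in[\lambda,1]$ with $\lambda'-\lambda\le\gamma/(2M)$. After finitely many steps we reach $\lambda=1$, and the point $u=\eps/2$ gives the result.
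\end{proof}

We need this result in a localized form.

\begin{lemma}\label{block}
Let $0<p<q<\infty$ and $R,\eps>0$. There are $a,b\in\mathcal C$ with $0\le a\le b$ and $\int b=1$, such that $b$ depends only on the first variable and vanishes outside an arc of measure at most $\eps$, and
\[
S_p(Ra)<\eps,\qquad T_q(R(a-b))>-\eps.
\]
\end{lemma}

\begin{proof}
Take $0<\delta<1$ with $2\delta R<\eps$. Apply Proposition~\ref{amplify} with $\delta$ in place of $\eps$, and with $M$ so large that $2R/M<\min(1,\eps)$. Let $I\subset\T$ be an arc of measure $2R/M$. Choose a continuous $\beta:\T\to[0,1]$ that vanishes outside $I$ and has integral $R/M$, and put $\Psi(x,y)=\beta(x_1)\psi(y)$. We have $\beta\psi\le\psi$ and $\beta(\psi-M)\ge\psi-M$, so
\[
S_p\Psi\le\delta M\mathbf 1_I,\qquad T_q\Psi\ge M\beta-\delta M\mathbf 1_I.
\]
Both $S_p\Psi$ and $T_q\Psi$ depend only on $x_1$. By Remark~\ref{rules}(c), $S_p(S_p\Psi)\le2\delta R<\eps$ and $T_q(T_q\Psi)\ge R-2\delta R>R-\eps$. By Lemma~\ref{scales}, we can take $a=\Psi_{k,n}/R$ for suitable $k,n$, and $b=M\beta/R$.
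\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
For $f\in A$, setting $z_3=z_4=\dots=0$ in a polynomial $P$ does not increase $\|Pf-1\|_p$. So it is enough to consider $N=2$. If $J=(0,q_0)$, choose $p_j$ strictly increasing to $q_0$ and $q_j=q_0$. If $J=(0,q_0]$, choose $p_j=q_0$ and $q_j$ strictly decreasing to $q_0$. Here $j\ge1$.

\emph{The construction.} Starting from $\pi_0=v_0=1$, we construct non-zero functions $\pi_j\ge0$ in $\mathcal C$ and polynomials $v_j$ with $v_j(0)=1$. Write
\[
\chi_j=\re v_j-\pi_j,\qquad\eps_j=2^{-j-4}\min_{0\le i<j}\int\pi_i.
\]
For $j\ge1$ we require the following:
\begin{enumerate}[(A)]
\item $S_{p_j}(\pi_j)<\eps_j$;
\item $T_{q_i}(\pi_j)>T_{q_i}(\pi_{j-1})-\eps_j$ for $1\le i\le j$;
\item $\chi_j\ge\chi_{j-1}-2^{-j}$ on $\T^2$;
\item $\chi_j\ge j$ wherever $\pi_j>0$;
\item $|v_j-v_{j-1}|\le2^{-j}$ at the points of $\T^2$ where $\chi_{j-1}\le j-2$.
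\end{enumerate}
Note that (D) also holds for $j=0$.

Assume that step $j-1$ is complete. Take $a,b$ from Lemma~\ref{block} with exponents $p_j,q_j$, with $R=\|\pi_{j-1}\|_\infty$ and with $\eps=\eps_j/2$. Choose a continuous $d\ge0$ on $\T$ that equals $2$ on the arc supporting $b$ and satisfies $\int d\le2^{-j-1}$. Put $\theta=\min(1,(\chi_{j-1}-j+2)^+)$. By (D), we have $\theta=1$ where $\pi_{j-1}>0$, and $\theta=\pi_{j-1}=0$ where $\chi_{j-1}\le j-2$. Define
\[
\Psi(x,y)=\pi_{j-1}(x)a(y),\qquad
U(x,y)=\pi_{j-1}(x)\big(b(y_1)-1\big)+\theta(x)\Big(d(y_1)-\int d\Big).
\]
Choose polynomials $c_1,c_2$ in one variable, vanishing at $0$, whose real parts are uniformly close to $b-1$ and $d-\int d$. Then choose real trigonometric polynomials $\tilde\pi,\tilde\theta$ uniformly close to $\pi_{j-1},\theta$. With good enough approximations, made in this order, the function $V(x,y)=\tilde\pi(x)c_1(y_1)+\tilde\theta(x)c_2(y_1)$ satisfies
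\[
|\re V-U|\le2^{-j-1}\ \text{ everywhere},\qquad|V(x,y)|\le2^{-j}\ \text{ if }\chi_{j-1}(x)\le j-2.
\]
We set $\pi_j=\Psi_{k,n}$ and $v_j=v_{j-1}+V_{k,n}$. For large $k$, the function $v_j$ is a polynomial with $v_j(0)=1$, and (E) holds. With $y=\Phi_{k,n}(x)$ we have
\[
\chi_j(x)-\chi_{j-1}(x)\ge\pi_{j-1}(x)(b-a)(y)+\theta(x)d(y_1)-2^{-j}.
\]
This gives (C). It also gives (D), because $\theta(x)d(y_1)=2$ and $\chi_{j-1}(x)\ge j-1$ when $\pi_j(x)>0$.

Next, $S_{p_j}\Psi\le S_{p_j}(Ra)<\eps_j/2$. For $1\le i\le j$ we have $q_i\ge q_j$, so
\[
(T_{q_i}\Psi)(x)=\pi_{j-1}(x)+T_{q_i}\big(\pi_{j-1}(x)(a-b)\big)\ge\pi_{j-1}(x)-\eps_j/2.
\]
By Lemma~\ref{scales}, (A) and (B) hold if first $k$ and then $n$ is taken large. Finally, (B) gives $T_{q_1}(\pi_j)>1-\sum_{l=1}^j\eps_l>0$, so $\pi_j\ne0$. This completes the induction.

\emph{Convergence.} Put $f_j=e^{-v_j}$. By (C), $\re v_j\ge\chi_j\ge-1$ on $\T^2$. Where $\chi_{j-1}\le j-2$, condition (E) gives $|f_j-f_{j-1}|\le e\,2^{-j}$. At all other points of $\T^2$, both $|f_j|$ and $|f_{j-1}|$ are at most $e^{3-j}$. Thus $f_j$ converges uniformly to some $f\in A$ with $f(0)=1/e$. By (D), $|f_j|\le e^{-\chi_j}\le|f_j|+e^{-j}$. Together with (C), this gives
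\begin{equation}\label{limit}
e^{-\chi_j}\to|f|\ \text{ uniformly on }\T^2,\qquad|f|\le\exp(2^{-j}-\chi_j).
\end{equation}

\emph{Exponents in $J$.} Let $p\in J$, so that $p\le p_j$ for large $j$. By (A), there are $g_j\in A$ with $g_j(0)=1$ and $\|g_je^{\pi_j}\|_p<e^{\eps_j}$. The functions $F_j=g_je^{v_j}f\in A$ satisfy $F_j(0)=1$, and \eqref{limit} gives $\|F_j\|_p\le\exp(\eps_j+2^{-j})$. By Lemma~\ref{converge}, whose other hypotheses hold by subharmonicity, $F_j\to1$ in $L_p$. Each $g_je^{v_j}$ is a uniform limit of polynomials, so $f$ is cyclic in $H_p$.

\emph{Exponents outside $J$.} Let $p\notin J$. Choose $i\ge1$ with $q_i\le p$, and put $\delta=\frac12\int\pi_{i-1}>0$. By (B) and Remark~\ref{rules}, for $j\ge i$,
\[
1+S_p(-\chi_j)=S_p(\pi_j)\ge T_{q_i}(\pi_j)\ge\int\pi_{i-1}-\sum_{l\ge i}\eps_l\ge\delta.
\]
Letting $j\to\infty$ and using \eqref{limit}, we obtain
\[
\|gf\|_p\ge e^{\delta-1}|g(0)|=e^\delta|(gf)(0)|\quad\text{for all }g\in A.
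\]
Evaluation at $0$ is continuous on $H_p$, and the constant $1$ violates this inequality. So $1$ is not a limit of functions $gf$, and $f$ is not cyclic in $H_p$.

\emph{The spectrum.} By Lemma~\ref{basic}, $M_f$ is injective on each $H_p$. Its range is dense exactly when $f$ is cyclic. If it were onto for some $p$, then $1/f$ would belong to $H_\infty$ by Theorem~\ref{mult}, and $f$ would be cyclic for every exponent. This proves the last assertion.
\end{proof}

\end{document}
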